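# Constant-Factor Approximations for Fair Correlation Clustering with Arbitrarily Many Colors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study correlation clustering on complete graphs under group fairness. Every point has one of $m$ colors, every cluster must contain the colors in prescribed proportions, and the number of disagreements is minimized. Known approximation factors grow with $m$ or with the color ratios, except in a few special cases. When clusters must preserve the global ratios exactly, the best known factor is $O(m^{3.81})$, due to Chakraborty, Chatterjee, Das and Nguyen [11].

We remove both dependencies. For arbitrary lower and upper bounds on the proportions, we give a $5.39$-approximation with additive violation below $1$. It adapts the proportional rerouting that Funk, Hennes, Hillebrand and Sturm [16] developed for center-based objectives. Without any violation, we obtain a $6.16$-approximation for exact ratios and a $145$-approximation for a class that includes uniform caps $1/t$ and pairwise balance. For arbitrary bounds, we show that without violation the problem is NP-hard to approximate within $n^{1-\varepsilon}$.

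## 1 Introduction

In correlation clustering [5], every pair of points is labeled similar or dissimilar, and we look for a partition that contradicts few labels. The best known approximation factor is $1.3865+\varepsilon$ [17]. If the labels are correlated with a protected attribute, a good partition may separate the protected groups. Group fairness [13] prevents this by restricting the composition of every cluster. We assume that the groups are disjoint and call them colors.

**Fair correlation clustering.** Ahmadian, Epasto, Kumar and Mahdian [3] and Ahmadi, Galhotra, Saha and Schwartz [1] introduced the fair problem in 2020. Their algorithms first build small fair sets, called fairlets, and lose factors that grow with the fairlet size. Ahmadian and Negahbani [4] allow violations, but their factor grows as the permitted proportions shrink.

**Closest fair clustering.** Here the labels come from a given clustering, which should be made fair by changing few pairs [10]. This special case is as hard as the general problem up to a constant factor. For exact ratios, constant factors are known for two colors [10], and $O(m^{3.81})$ for $m$ colors [11]. It has remained open whether either problem has a constant-factor approximation for arbitrarily many colors.

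**Our contributions.** We answer this question for both problems.

- For arbitrary bounds, we obtain a constant factor with additive violation below $1$.
- For exact ratios, uniform caps $1/t$ and pairwise balance, we obtain constant factors without violation.
- For arbitrary bounds, no constant factor is possible without violation unless $\mathrm P=\mathrm{NP}$.

**Techniques.** Our starting point is the framework of Funk et al. [16], which builds on [2, 6, 7]. They take centers from an external algorithm, reroute a fractional fair solution to these centers, and round with a flow. In their $k$-median rerouting, a center receives from each fair cluster a share equal to the mass that the center itself sends there. This keeps every center non-empty.

We apply their rule to all points of a color-blind clustering at once. Every cluster then receives a fair fractional set of *exactly its original size*. This is useful because the cost of a correlation clustering is quadratic in the cluster sizes. With the sizes fixed, it remains to maximize the similarity inside the clusters. This objective is still quadratic, and there is no metric on which to route. We linearize it and bound the error using the positive semidefiniteness of the optimal clustering's matrix.

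Avoiding violations requires changing the sizes, so Section 3 replaces rerouting by dynamic programming. For exact ratios, a matching argument gives a factor of $2$ for closest fair clustering. For the larger class, we choose one integer per cluster by minimizing a lower bound on the necessary movement. This step is close to Vakilian's scalar repair for pairwise fair $k$-median [20]. Our setting also needs constraints that couple the colors, and a cost that is quadratic in the cluster sizes.

### 1.1 Problem definition

Let $P$ be a set of $n$ points, partitioned into color classes $P_h$ for $h\in H$, and let $m=|H|$. The input contains a symmetric matrix $W\in[0,1]^{P\times P}$ with unit diagonal. A clustering $\mathcal C$ is a partition of $P$, and $\mathcal C(j)$ is the cluster containing $j$. Let $M_{\mathcal C}$ be the $0/1$ matrix that indicates whether two points share a cluster. We minimize
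$$\operatorname{cost}(\mathcal C)=\sum_{\{j,j'\}\subseteq P}\bigl|W_{jj'}-(M_{\mathcal C})_{jj'}\bigr|.$$

*Correlation clustering* is the case of a $0/1$ matrix $W$. In *closest fair clustering*, $W=M_{\mathcal D}$ for a given clustering $\mathcal D$. We then write the cost as $\operatorname{dist}(\mathcal D,\mathcal C)$, which is a metric on clusterings. In *consensus clustering*, we minimize the sum of the distances to several given clusterings.

For $C\subseteq P$, let $\chi(C)=(|C\cap P_h|)_{h\in H}$. For vectors, $|z|$ is the coordinate sum, $\|z\|$ is the $\ell_1$-norm, and $z\wedge z'$ is the coordinatewise minimum.

**Definition 1 (Group fairness).** Given $0\le\ell_h\le u_h\le1$, a cluster $C$ is *fair* if $\ell_h|C|\le|C\cap P_h|\le u_h|C|$ for all $h$. It has *violation below $1$* if $\lfloor\ell_h|C|\rfloor\le|C\cap P_h|\le\lceil u_h|C|\rceil$ for all $h$. We speak of *exact ratios* if $\ell_h=u_h=|P_h|/n$.

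**Definition 2 (Fairlet constraint).** Given integers $0\le p_h\le q_h$ and $1\le L\le U$, a cluster $C$ is *fair* if there is an integer $b\ge1$, its *height*, such that
$$bp_h\le|C\cap P_h|\le bq_h\quad\text{for all }h,\qquad bL\le|C|\le bU.$$

With $U=n$ and an integer $t$, Definition 2 contains the following models:

- No color exceeds a $1/t$ fraction of a cluster [3]. Take $p_h=0$, $q_h=1$ and $L=t$.
- No color is more than $t$ times as frequent as another (pairwise balance). Take $p_h=1$, $q_h=t$ and $L=1$.
- Every color has integer ratio bounds relative to a reference color $1$ [1]. Take $p_1=q_1=L=1$.

We assume that a fair clustering exists. We write $\mathcal F^*$ for an optimal one, without violation, and $\mathrm{OPT}$ for its cost.

### 1.2 Our results

Our first result turns any clustering into an almost fair one with the same cluster sizes.

**Theorem 3.** *Given $W$, bounds as in Definition 1 and a clustering $\mathcal D$, one can compute in polynomial time a clustering $\mathcal F$ that has the same cluster sizes as $\mathcal D$, has violation below $1$, and satisfies*
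$$\operatorname{cost}(\mathcal F)\le\operatorname{cost}(\mathcal D)+4\operatorname{cost}(\mathcal F')$$
*for every fair clustering $\mathcal F'$.*

Let $\gamma$ be the factor of an algorithm for unconstrained correlation clustering. We use $\gamma=1.3865+\varepsilon$ [17] for numerical values.

**Corollary 4.** *Fair correlation clustering with arbitrary bounds has a $(\gamma+4)$-approximation with violation below $1$. In particular, it has a $5.39$-approximation with violation below $1$.*

Since sizes are preserved, the same reduction combines group fairness with any constraint on the number or sizes of clusters. In that case, $\gamma$ is the factor for the constrained color-blind problem.

Our second result has no violation.

**Theorem 5.** *Closest fair clustering has*

1. *a polynomial-time $2$-approximation for exact ratios,*
2. *a $2$-approximation in time $n^{O(m)}$ for arbitrary bounds, and*
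3. *a polynomial-time $60$-approximation for every fairlet constraint.*

**Corollary 6.** *In cases 1 and 2, fair correlation clustering has a $(2+3\gamma)$-approximation and fair consensus clustering has a $4$-approximation. In case 3, the factors are $60+61\gamma$ and $62$.*

Finally, the violation in Corollary 4 cannot be removed.

**Theorem 7.** *For every fixed $\varepsilon\in(0,1)$, closest fair clustering without violation is NP-hard to approximate within $n^{1-\varepsilon}$. This holds even if all $\ell_h$ are zero and every $u_h$ is the reciprocal of an integer.*

A common cap $1/t$ therefore allows a constant factor, while color-dependent caps $1/t_h$ do not.

### 1.3 Related work

For caps, [3] gives a factor of $256$ for the cap $1/2$ and $O(m^2)$ for the cap $1/m$. For a general cap $1/t$, it reduces the problem to a median-type fairlet problem, at a loss of $O(t)$. The factors in [1] also depend on the number of colors and on the ratios. The algorithm of [4] handles upper bounds only and has additive violation $\max\{1,\varepsilon|C|\max_hu_h\}$.

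For two colors, [10] solves closest fair clustering exactly for the ratio $1:1$. It gives a factor of $17$ for integer ratios and $33$ for general ratios. For $m$ equally large groups, [11] obtains $O(m^{1.6}\log^{2.81}m)$. These algorithms run in near-linear time, which ours do not. We also do not improve the case of two equally large groups, which is further studied in [15].

Other work treats streams [12], forests [9] and graph parameters [8]. On incomplete graphs, no finite factor is possible unless $\mathrm P=\mathrm{NP}$ [19]. Table 1 compares our results with the previous ones.

**Table 1.** Polynomial-time guarantees for an unbounded number of colors.

| Problem | Constraint | Previous | This work | Our violation |
|---|---|---|---|---|
| Correlation | arbitrary bounds | $O(1/(\varepsilon\min_hu_h))$, upper bounds only [4] | **5.39** | $<1$ |
| Correlation | exact ratios | $O(m^{3.81})$ [11] | **6.16** | none |
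| Correlation | cap $1/t$ | $256$ for $t=2$; $O(m^2)$ for $t=m$ [3] | **145** | none |
| Closest | exact ratios | $O(m^{3.81})$ [11] | **2** | none |
| Consensus | exact ratios | $O(m^{3.81})$ [11] | **4** | none |

## 2 A $(\gamma+4)$-approximation for correlation clustering with group fairness constraints

The construction has three components:

1. Compute a color-blind clustering $\mathcal D$.
2. Reroute a fair solution to the clusters of $\mathcal D$, which gives a fractional assignment $x'$.
3. Compute an integral assignment $x$ that is at least as good as $x'$ for a linear score.

The second step occurs only in the analysis. Write $\mathcal F^*$ for the fair clustering we compare with. We do not use its optimality in this section.

### 2.1 Color-blind clustering

Let $\mathcal D=\{D_1,\dots,D_N\}$ and $s_i=|D_i|$. An *assignment* is a non-negative $N\times n$ matrix $x$ with column sums $1$, where $x_{ij}$ is the amount of point $j$ sent to cluster $i$. Its *score* is
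$$S(x)=\sum_{i,j}x_{ij}\sum_{j'\in D_i}W_{jj'}.$$
The score rewards a point for its similarity to the original members of the cluster it joins.

### 2.2 Rerouting fractional assignments

Following [16], cluster $i$ receives a share of each $F\in\mathcal F^*$ that is proportional to its contribution to $F$:
$$r^i_F=\frac{|D_i\cap F|}{|F|},\qquad x'_{ij}=r^i_{\mathcal F^*(j)}.$$

**Lemma 8.** *The matrix $x'$ is an assignment. For all $i$ and $h$,*
$$\sum_{j\in P}x'_{ij}=s_i\qquad\text{and}\qquad \ell_hs_i\le\sum_{j\in P_h}x'_{ij}\le u_hs_i.$$

*Proof.* We have $\sum_ir^i_F=1$ and $\sum_Fr^i_F|F|=s_i$. The mass of color $h$ at cluster $i$ is $\sum_Fr^i_F|F\cap P_h|$, and $\ell_h|F|\le|F\cap P_h|\le u_h|F|$ for every $F$. ∎

The next lemma shows that it suffices to match the score of $x'$. Its proof is in Appendix A.

**Lemma 9.** *Let $x$ be an integral assignment with row sums $s_i$ and $S(x)\ge S(x')$. The clustering $\mathcal F$ defined by $x$ satisfies $\operatorname{cost}(\mathcal F)\le\operatorname{cost}(\mathcal D)+4\operatorname{cost}(\mathcal F^*)$.*

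### 2.3 Final fair assignment

We use a network of the type in [7, 16].

- Each point $j\in P_h$ supplies one unit. It has an arc to every node $(i,h)$, with profit $\sum_{j'\in D_i}W_{jj'}$.
- The arc from $(i,h)$ to node $i$ has lower bound $\lfloor\ell_hs_i\rfloor$ and capacity $\lceil u_hs_i\rceil$.
- Node $i$ demands exactly $s_i$ units.

> **Algorithm 1: Size-preserving fair clustering**
> 1. Obtain $\mathcal D$ from the color-blind algorithm.
> 2. Compute an integral maximum-profit flow $x$ in the network above.
> 3. Return the clusters $\{j:x_{ij}=1\}$ for $i=1,\dots,N$.

*Proof of Theorem 3 and Corollary 4.* By Lemma 8, $x'$ is a feasible flow. All bounds are integral, so there is an integral optimum $x$, and $S(x)\ge S(x')$. The network enforces the sizes and the violation bound. Lemma 9 gives the cost bound. For the corollary, note that $\operatorname{cost}(\mathcal D)\le\gamma\,\mathrm{OPT}$. ∎

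## 3 Algorithms for fair correlation clustering without violation

Algorithm 1 has no violation if all numbers $\ell_hs_i$ and $u_hs_i$ are integers. In general, the sizes have to change. We now treat closest fair clustering with input $\mathcal D$, so $\mathrm{OPT}=\operatorname{dist}(\mathcal D,\mathcal F^*)$. Omitted proofs are in Appendix B.

Counting ordered pairs gives, for every clustering $\mathcal F$,
$$2\operatorname{dist}(\mathcal D,\mathcal F)=\sum_is_i^2+\sum_{F\in\mathcal F}|F|^2-2\sum_{i,F}|D_i\cap F|^2.\tag{1}$$

We regard each $D_i$ as a *bin* with color vector $c^i=\chi(D_i)$. We also use additional bins with $D_i=\emptyset$. A *plan* gives each bin a non-negative integer vector $x^i$ such that $\sum_ix^i=\chi(P)$.

To *realize* a plan, keep $\min\{x^i_h,c^i_h\}$ points of color $h$ in $D_i$, and fill the vacancies with the remaining points of that color. This partitions $P$ into sets $X_i$ with $\chi(X_i)=x^i$ and $|X_i\cap D_i|\ge|x^i\wedge c^i|$.

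### 3.1 Exact ratios and few colors

Add $n$ empty bins. Call a plan fair if every non-zero $x^i$ is the color vector of a fair cluster. Define
$$J(x)=\sum_i\bigl(s_i^2+|x^i|^2-2|x^i\wedge c^i|^2\bigr).$$
By (1), realizing a fair plan gives a fair clustering at distance at most $J(x)/2$ from $\mathcal D$.

**Lemma 10.** *Some fair plan satisfies $J(x)\le4\,\mathrm{OPT}$.*

The function $J$ is a sum over the bins. We minimize it by a dynamic program whose state is the partial sum of the vectors, as in [14]. There are at most $(n+1)^m$ states and choices per bin. For exact ratios, all these vectors are scalar multiples of $\chi(P)$, so there are at most $n+1$. This proves parts 1 and 2 of Theorem 5.

### 3.2 Choosing heights for fairlet constraints

For integers $b\ge0$ and $w\ge1$, let
$$Q(b,w)=\bigl\{z\in\mathbb Z^H:\ bp_h\le z_h\le bq_h\text{ for all }h,\ \ bL\le|z|\le b\min\{U,w\}\bigr\}.$$
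These sets grow with $w$. Moreover, $Q(0,w)=\{0\}$ and $Q(b,w)+Q(b',w)\subseteq Q(b+b',w)$.

Let $d(z,Q)$ be the $\ell_1$-distance from $z$ to $Q$, which is infinite if $Q$ is empty. To find a nearest point of a non-empty $Q(b,w)$, clamp each coordinate to its interval. Then add or delete units within these intervals until the sum is in range.

This time we add a single empty bin, the *pool*. Each original bin has *price* $w_i=2s_i$. The price of the pool is a parameter $\sigma$.

**Lemma 11.** *For some $\sigma\in\{1,\dots,n\}$, there are heights $b_i\ge0$ and a plan with $z^i\in Q(b_i,w_i)$ such that*
$$\sum_iw_i\|z^i-c^i\|\le12\,\mathrm{OPT}.$$

For fixed $\sigma$, renumber the bins so that $w_1\ge\dots\ge w_{N+1}$, and put $w_{N+2}=0$. The index $\ge k$ denotes summation over the bins $i\ge k$. For given heights, define
$$e_k=d\bigl(c^k,Q(b_k,w_k)\bigr),\qquad \delta_k=d\bigl(c^{\ge k},Q(b_{\ge k},w_k)\bigr),$$
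$$\Psi_1=\sum_{k=1}^{N+1}w_ke_k,\qquad\Psi_2=\sum_{k=2}^{N+1}(w_{k-1}-w_k)\,\delta_k.$$
Thus $e_k$ is the change that bin $k$ needs, and $\delta_k$ is the change that the bins from $k$ onward need together. The heights are *admissible* if $\delta_1=0$ and all $e_k$ are finite.

**Lemma 12.** *A price $\sigma$ and admissible heights with $3\Psi_1+2\Psi_2\le60\,\mathrm{OPT}$ can be found in polynomial time.*

### 3.3 Repairing the color counts

Let $y^i$ be a nearest point to $c^i$ in $Q(b_i,w_i)$. These vectors need not sum to $\chi(P)$, so we correct them by local exchanges. An *event* is either the decrease of one coordinate of some $y^i$ by one, or the increase of some size $|y^i|$ by one.

**Lemma 13.** *Let $I$ be a set of bins with $y^i\in Q(b_i,w)$ for $i\in I$. Put $Y=\sum_{i\in I}y^i$ and $B=\sum_{i\in I}b_i$. Suppose that $T\in\mathbb Z^H$ satisfies $\|T-Y\|>d(T,Q(B,w))$. Then one can efficiently decrease $\|T-Y\|$ by at least one, using at most two events and keeping every $y^i$ in $Q(b_i,w)$.*

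We apply this lemma to the cheapest bins first, and include more expensive bins only when no progress is possible.

### 3.4 Final fair assignment

A set with color vector in $Q(b,U)$, where $b\ge1$, can be split as in [3]. Sort its points by color and deal them cyclically into $b$ piles. In each pile, the size and every color count equal the corresponding average, rounded up or down. Every pile is therefore fair.

For a set of size $S$, let $\varphi_b(S)$ be the sum of the squared pile sizes, and put $\varphi_0(0)=0$.

> **Algorithm 2: Closest fair clustering under a fairlet constraint**
> 1. Choose $\sigma$ and the heights by Lemma 12. Initialize the vectors $y^i$ as in Section 3.3.
> 2. For $k=N+1,\dots,1$, apply Lemma 13 as long as possible, with $I=\{k,\dots,N+1\}$, $w=w_k$ and $T=\chi(P)-\sum_{i<k}y^i$.
> 3. Realize the plan $(y^i)$ by sets $X_i$.
> 4. Output a non-empty $X_i$ as one cluster if $|X_i|^2\le2s_i^2+\varphi_{b_i}(|X_i|)$. Otherwise, output its $b_i$ piles.

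**Lemma 14.** *Algorithm 2 runs in polynomial time and returns a fair clustering $\mathcal F$ with $\operatorname{dist}(\mathcal D,\mathcal F)\le3\Psi_1+2\Psi_2$.*

Lemmas 12 and 14 prove part 3 of Theorem 5. Corollary 6 follows from the reductions of [10, 11], which we repeat in Appendix B.

## 4 Hardness for color-dependent caps

We reduce from independent set in graphs of maximum degree three, which is NP-hard [18]. Let $G=(V,E)$ with $|V|\ge2$ be such a graph, and let $1\le k\le|V|$ be the target size.

Assign the first $|V|+|E|$ primes to the vertices and edges, and denote them by $\pi_v$ and $\pi_e$. Put
$$a_v=\pi_v\prod_{e\ni v}\pi_e,\qquad A=\sum_{v\in V}a_v,\qquad\Theta=A^{\lceil7/\varepsilon\rceil}.$$
The degree bound makes these numbers polynomial in $|V|$. The instance has $n=A\Theta-k$ points and three types of colors:

- Each edge $e$ gives a color with cap $1/t_e$, where $t_e=\pi_e\Theta$. It has $\sum_{i\in V}\lfloor a_i/\pi_e\rfloor-1$ points.
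- Each vertex $v$ gives a color with cap $1/t_v$, where $t_v=a_v\Theta-1$. It has $\sum_{i\in V}\lfloor a_i/a_v\rfloor$ points.
- All other points have a filler color with cap $1$.

The clustering $\mathcal D$ has one cluster $D_v$ per vertex. Its size is $a_v\Theta-1$ for $k$ arbitrary vertices and $a_v\Theta$ for the others. The non-filler points are placed arbitrarily.

In a cheap fair solution, the vertex colors let each cluster fall at most one point below $a_v\Theta$. The edge colors forbid this for two adjacent clusters.

**Lemma 15.** *The instance is feasible. If $G$ has an independent set of size $k$, then $\mathrm{OPT}\le7A^3\Theta$. Otherwise, $\mathrm{OPT}\ge\Theta^2/8$.*

The proof is in Appendix C. Put $c=\lceil7/\varepsilon\rceil$. Since $A\ge5$ and $n\le A^{c+1}$, the gap is $\Theta/(56A^3)\ge A^{c-6}>n^{1-\varepsilon}$. This proves Theorem 7.

## 5 Conclusion

Fair correlation clustering admits constant-factor approximations for any number of colors. For arbitrary bounds, a violation below $1$ suffices, and some violation is necessary unless $\mathrm P=\mathrm{NP}$. For exact ratios and fairlet constraints, no violation is needed. The best constants remain open, as do overlapping groups and a common cap that is not the reciprocal of an integer.

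## A Omitted proofs from Section 2

**Proof of Lemma 9.** Let $\langle\cdot,\cdot\rangle$ denote the entrywise inner product. Let $y$ be the assignment matrix of $\mathcal D$, and put $z=x-y$, with columns $z_j$. Then $M_{\mathcal D}=y^\top y$, $M_{\mathcal F}=x^\top x$ and $S(x)=\langle W,x^\top y\rangle$.

*Linearization.* For $a\in[0,1]$ and $a'\in\{0,1\}$, we have $|a-a'|=a+a'-2aa'$. The matrices $M_{\mathcal F}$ and $M_{\mathcal D}$ have the same entry sum, because the cluster sizes agree. Hence
$$\operatorname{cost}(\mathcal F)-\operatorname{cost}(\mathcal D)=\langle W,M_{\mathcal D}-M_{\mathcal F}\rangle=2\bigl(S(y)-S(x)\bigr)-\langle W,z^\top z\rangle.$$

Let $K_{jj'}=1/|F|$ if $j$ and $j'$ lie in the same cluster $F\in\mathcal F^*$, and $K_{jj'}=0$ otherwise. Then $K$ is symmetric and $x'=yK$. Thus $S(x')=\langle W,\kappa\rangle$, where
$$\kappa=KM_{\mathcal D},\qquad\kappa_{jj'}=\frac{|\mathcal F^*(j)\cap\mathcal D(j')|}{|\mathcal F^*(j)|}.$$
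Using $S(x)\ge S(x')$ and the symmetry of $W$, we obtain
$$\operatorname{cost}(\mathcal F)-\operatorname{cost}(\mathcal D)\le\langle W,g\rangle,\qquad\text{where } g=2M_{\mathcal D}-\kappa-\kappa^\top-z^\top z.$$

*The contribution of $\mathcal F^*$.* Write $M^*=M_{\mathcal F^*}$. Since $KM^*=M^*$, we have $\langle M^*,\kappa^\top\rangle=\langle M^*,\kappa\rangle=\langle M^*,M_{\mathcal D}\rangle$. Therefore
$$\langle M^*,g\rangle=-\langle M^*,z^\top z\rangle=-\sum_{F\in\mathcal F^*}\Bigl\|\sum_{j\in F}z_j\Bigr\|_2^2\le0.$$
So $\langle W,g\rangle\le\langle W-M^*,g\rangle$.

*The entries of $g$.* Each $z_j$ is the unit vector of the new cluster of $j$ minus that of its old cluster. There are two cases.

- If $\mathcal D(j)=\mathcal D(j')$, then $z_j^\top z_{j'}\in\{0,1,2\}$ and $\kappa_{jj'}+\kappa_{j'j}\in[0,2]$. Hence $-2\le g_{jj'}\le2$.
- If $\mathcal D(j)\ne\mathcal D(j')$, then $-2\le z_j^\top z_{j'}\le1$, so $g_{jj'}\le2$. Suppose also that $\mathcal F^*(j)=\mathcal F^*(j')$. Then $\kappa_{jj'}$ and $\kappa_{j'j}$ measure disjoint parts of this cluster. They sum to at most $1$, so $g_{jj'}\ge-2$.

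The entry $(W-M^*)_{jj'}$ is non-negative if $\mathcal F^*$ separates $j$ and $j'$, and non-positive otherwise. In both situations, $(W-M^*)_{jj'}\,g_{jj'}\le2\,|(W-M^*)_{jj'}|$. Summing over all ordered pairs gives $\langle W-M^*,g\rangle\le4\operatorname{cost}(\mathcal F^*)$. ∎

## B Omitted proofs from Section 3

**Proof of Lemma 10.** A *cell* is a non-empty set $D_i\cap F$ with $F\in\mathcal F^*$. Scan the cells in order of non-increasing size. Select a cell if neither its $D_i$ nor its $F$ contains a previously selected cell.

For a selected cell $D_i\cap F$, put $x^i=\chi(F)$. Then $|x^i\wedge c^i|\ge|D_i\cap F|$. Give every remaining $F$ its own empty bin, and give all other bins the zero vector. This is a fair plan, and (1) implies
$$J(x)\le2\,\mathrm{OPT}+2\sum_{Z\text{ unselected cell}}|Z|^2.$$

For each unselected cell $Z$, there is a selected cell $Z'$ with $|Z'|\ge|Z|$ in the same cluster of $\mathcal D$ or of $\mathcal F^*$. The two clusterings disagree on all $|Z||Z'|\ge|Z|^2$ pairs between $Z$ and $Z'$. Each such pair has exactly one endpoint in an unselected cell, so it is counted only once. The sum is therefore at most $\mathrm{OPT}$. ∎

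**Proof of Lemma 11.** Let $\Delta(j)$ be the size of the symmetric difference $\mathcal D(j)\triangle\mathcal F^*(j)$. Then $\sum_j\Delta(j)=2\,\mathrm{OPT}$. Match $D_i$ with $F\in\mathcal F^*$ if $|D_i\cap F|>\max\{s_i,|F|\}/2$. Every cluster has at most one partner.

*Matched clusters.* Give bin $i$ the vector $\chi(F)$ and a height $b_i$ of $F$. Since $|F|<2s_i=w_i$, this vector lies in $Q(b_i,w_i)$. It contributes at most
$$2s_i\,|D_i\triangle F|\le4\sum_{j\in D_i\cap F}\Delta(j).$$

*Unmatched clusters of $\mathcal D$.* Such a bin gets height zero and the zero vector. It contributes $2s_i^2=\sum_{j\in D_i}2|\mathcal D(j)|$.

*Unmatched clusters of $\mathcal F^*$.* If there are none, the pool gets height zero and $\sigma=1$. Otherwise, suppose there are $k$ of them, with total size $S$ and total height $b$, where $k\le b\le S$. Give the pool their combined vector, the height $b$, and the price $\sigma=\lceil S/b\rceil\le2S/k$. The vector lies in $Q(b,\sigma)$. By the Cauchy–Schwarz inequality, the pool contributes
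$$\sigma S\le\frac{2S^2}{k}\le2\sum_{F\text{ unmatched}}|F|^2=\sum_{F\text{ unmatched}}\ \sum_{j\in F}2|\mathcal F^*(j)|.$$

A point $j$ charged in the last two cases is not charged in the first. Write $s=|\mathcal D(j)|$, $f=|\mathcal F^*(j)|$ and $a=|\mathcal D(j)\cap\mathcal F^*(j)|$. Then $2a\le\max\{s,f\}$. So $\Delta(j)=s+f-2a$ is at least $\min\{s,f\}$ and at least $\max\{s,f\}/2$. The charge to $j$ is thus at most $2s+2f\le6\Delta(j)$. The total is at most $6\sum_j\Delta(j)=12\,\mathrm{OPT}$. ∎

**Proof of Lemma 12.** Take the price, the heights and the plan from Lemma 11. Clearly $e_k\le\|z^k-c^k\|$. The prices are non-increasing, so $z^{\ge k}\in Q(b_{\ge k},w_k)$. Both the $z^i$ and the $c^i$ sum to $\chi(P)$, which gives
$$\delta_k\le\|z^{\ge k}-c^{\ge k}\|\le\sum_{i<k}\|z^i-c^i\|.$$
In particular, the heights are admissible. By telescoping, both $\Psi_1$ and $\Psi_2$ are at most $\sum_iw_i\|z^i-c^i\|\le12\,\mathrm{OPT}$.

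Admissible heights sum to at most $n$, because $L\ge1$. The terms of $3\Psi_1+2\Psi_2$ with index $k$ depend only on $b_k$ and $b_{\ge k}$. For each $\sigma$, a dynamic program with states $(k,b_{\ge k})$ therefore finds the best admissible heights. We return the best solution over all $\sigma$. ∎

**Proof of Lemma 13.** We ignore bins of height zero. Put $U'=\min\{U,w\}$ and $r=T-Y$, and define
$$H^+=\{h:r_h>0,\ Y_h<Bq_h\},\qquad H^-=\{h:r_h<0,\ Y_h>Bp_h\}.$$

We use one observation repeatedly. If $y^i_g/b_i>y^j_g/b_j$ for a color $g$, then $y^i_g>b_ip_g$ and $y^j_g<b_jq_g$. Moving one unit of $g$ from bin $i$ to bin $j$ then respects the color bounds.

*Case 1: there is $h\in H^+$, and $|Y|<BU'$.* Choose $i$ with $y^i_h<b_iq_h$, and add a unit of $h$ to it. If $|y^i|<b_iU'$ held before, we are done. Otherwise, choose $j$ with $|y^j|<b_jU'$. Before the addition we had $|y^i|/b_i>|y^j|/b_j$, so some color $g$ satisfied $y^i_g/b_i>y^j_g/b_j$. Move a unit of $g$ from $i$ to $j$. At most one coordinate decreases, and one size increases.

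*Case 2: there is $h\in H^-$, and $|Y|>BL$.* Choose $i$ with $y^i_h>b_ip_h$, and delete a unit of $h$ from it. If $|y^i|=b_iL$ held before, choose $j$ with $|y^j|>b_jL$. As in Case 1, some color can be moved from $j$ to $i$. At most two coordinates decrease, and no size increases.

*Case 3: Cases 1 and 2 fail, and there are $h\in H^+$ and $h'\in H^-$.* Then $BL=|Y|=BU'$, so every bin has size exactly $b_iL$. Choose $i$ with $y^i_h<b_iq_h$.

If $y^i_{h'}>b_ip_{h'}$, replace a unit of $h'$ by a unit of $h$ in bin $i$. Otherwise, choose $j$ with $y^j_{h'}>b_jp_{h'}$. The vectors $y^i/b_i$ and $y^j/b_j$ have the same sum and differ in coordinate $h'$. Hence some $g$ satisfies $y^i_g/b_i>y^j_g/b_j$. Add $h$ to $i$, delete $h'$ from $j$, and move $g$ from $i$ to $j$. All sizes stay the same, and at most two coordinates decrease.

Each case reduces $\|r\|$. Suppose that none applies. Put $\lambda=1$ if $H^+\ne\emptyset$, $\lambda=-1$ if $H^-\ne\emptyset$, and $\lambda=0$ otherwise. For every $Y'\in Q(B,w)$ and every $h$, we claim that
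$$|T_h-Y'_h|\ge|r_h|-\lambda(Y'_h-Y_h).$$
This is clear if $r_h=0$. If $r_h>0$, the left side is at least $r_h-(Y'_h-Y_h)$, and either $\lambda=1$ or $Y'_h\le Bq_h=Y_h$. The case $r_h<0$ is symmetric.

Summing over $h$ gives $\|T-Y'\|\ge\|r\|-\lambda(|Y'|-|Y|)$. Since Cases 1 and 2 fail, $\lambda=1$ implies $|Y|=BU'$, and $\lambda=-1$ implies $|Y|=BL$. So $\|T-Y'\|\ge\|r\|$ for every $Y'$, contrary to the assumption. ∎

**Proof of Lemma 14.** We first count the exchanges and then bound their cost by a potential.

*Number of exchanges.* At the start of round $k$, the bins $i\ge k$ satisfy $y^i\in Q(b_i,w_k)$, so Lemma 13 can be used. The bins $i<k$ are still unchanged.

Let $\rho_k$ be the value of $\|\chi(P)-\sum_iy^i\|$ after round $k$, and let $\rho_{N+2}$ be its initial value. With $\delta_{N+2}=0$, we have for all $k\le N+2$
$$\rho_k\le\delta_k+\sum_{i<k}e_i.$$
For $k=N+2$, this is the triangle inequality. For smaller $k$, round $k$ ends with $\rho_k=d(T,Q(b_{\ge k},w_k))$, and $\|T-c^{\ge k}\|\le\sum_{i<k}e_i$.

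In particular, $\rho_1=0$. The final vectors thus form a plan, and the output is fair. Round $k$ makes at most $\rho_{k+1}-\rho_k$ exchanges, so the running time is polynomial. Summation by parts gives
$$\sum_{k=1}^{N+1}w_k(\rho_{k+1}-\rho_k)=\sum_{k=2}^{N+2}(w_{k-1}-w_k)\rho_k\le\Psi_1+\Psi_2.\tag{2}$$

*The potential.* Define
$$o_i=s_i-|y^i\wedge c^i|,\qquad\psi_i(S)=\min\{S^2-s_i^2,\ s_i^2+\varphi_{b_i}(S)\},$$
$$\Phi=\sum_i\bigl(2w_io_i+\psi_i(|y^i|)\bigr).$$
At the end, $2\operatorname{dist}(\mathcal D,\mathcal F)\le\Phi$. Indeed, split (1) by bins, and drop all negative terms except those of the intersections $D_i\cap X_i$ for unsplit $X_i$. Write $S=|y^i|$. An unsplit or empty bin contributes at most
$$s_i^2+S^2-2(s_i-o_i)^2\le4s_io_i+S^2-s_i^2\le2w_io_i+S^2-s_i^2.$$
A split bin contributes at most $s_i^2+\varphi_{b_i}(S)$. Step 4 chooses the option that attains the minimum in $\psi_i$.

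*Increments of $\psi_i$.* The function $\psi_i$ is non-decreasing. For $w\ge w_i$ and $0\le S<b_iw$, we claim that
$$\psi_i(S+1)-\psi_i(S)\le2w.\tag{3}$$
If the second term attains the minimum at $S$, the increment is at most
$$\varphi_{b_i}(S+1)-\varphi_{b_i}(S)=2\lfloor S/b_i\rfloor+1\le2w.$$
Otherwise, $S^2-\varphi_{b_i}(S)<2s_i^2$, and the increment is at most $2S+1$. It then suffices to show $S<w$. For $b_i=1$, this holds by assumption. For $b_i\ge2$, we have $\varphi_{b_i}(S)\le\varphi_2(S)=\lceil S^2/2\rceil$. Thus $\lfloor S^2/2\rfloor<2s_i^2$, which gives $S<2s_i\le w$.

*Total cost.* We have $\psi_i(S)\le0$ for $S\le s_i$. By (3), the initial contribution of bin $i$ is at most
$$2w_i\bigl(o_i+\max\{0,|y^i|-s_i\}\bigr)\le2w_ie_i.$$
So initially $\Phi\le2\Psi_1$.

Only events can increase $\Phi$. In round $k$, a coordinate decrease adds at most $2w_i\le2w_k$. By (3), a size increase also adds at most $2w_k$. Each exchange therefore adds at most $4w_k$. With (2), we conclude that
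$$2\operatorname{dist}(\mathcal D,\mathcal F)\le2\Psi_1+4(\Psi_1+\Psi_2).\qquad∎$$

**Proof of Corollary 6.** Let $\alpha$ be the factor from Theorem 5. Here $\mathcal F^*$ and $\mathrm{OPT}$ refer to the problem being solved.

For correlation clustering, apply Theorem 5 to a $\gamma$-approximate color-blind clustering $\mathcal D$. The result $\mathcal F$ satisfies
$$\operatorname{cost}(\mathcal F)\le\operatorname{cost}(\mathcal D)+\alpha\operatorname{dist}(\mathcal D,\mathcal F^*)\le\bigl(\gamma+\alpha(\gamma+1)\bigr)\mathrm{OPT}.$$

For consensus clustering, apply Theorem 5 to every input clustering and return the best result. Let $\mathcal D$ be the input nearest to $\mathcal F^*$, and let $\mathcal F$ be its result. Every input $\mathcal D'$ satisfies
$$\operatorname{dist}(\mathcal D',\mathcal F)\le\operatorname{dist}(\mathcal D',\mathcal F^*)+(1+\alpha)\operatorname{dist}(\mathcal D,\mathcal F^*)\le(2+\alpha)\operatorname{dist}(\mathcal D',\mathcal F^*).\qquad∎$$

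## C Omitted proofs from Section 4

**Proof of Lemma 15.** The number $R$ of non-filler points is at most $(|V|+|E|)A\le3A^2\le\Theta/2$. A fair cluster of size $s$ can hold $\lfloor s/t_h\rfloor$ points of a non-filler color $h$. Note that $a_v$ does not divide $a_i$ for $i\ne v$.

*Feasibility.* Every non-filler color satisfies $t_h|P_h|\le(A-1)\Theta\le n$. The single cluster $P$ is therefore fair.

*Capacities.* Let $[\cdot]$ denote an indicator. For $|s-a_i\Theta|\le\Theta/2$, we claim that
$$\lfloor s/t_e\rfloor=\lfloor a_i/\pi_e\rfloor-[\,i\in e\text{ and }s<a_i\Theta\,],\tag{4}$$
$$\lfloor s/t_v\rfloor=\lfloor a_i/a_v\rfloor-[\,i=v\text{ and }s<a_i\Theta-1\,].\tag{5}$$
The only multiple of $\Theta$ in this range is $a_i\Theta$, and it is a multiple of $t_e$ exactly if $i\in e$. This gives (4).

Equation (5) is immediate for $i=v$, since $s<2t_v$. For $i\ne v$, put $f=\lfloor a_i/a_v\rfloor$. Then $ft_v\le(a_i-1)\Theta\le s$ and $(f+1)t_v\ge(a_i+1)\Theta-(A+1)>s$.

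*An independent set gives a cheap solution.* Let $I$ be an independent set of size $k$. Give cluster $v$ the target size $a_v\Theta-[v\in I]$. These sizes sum to $n$. By (4) and (5), the total capacity suffices for every non-filler color.

Move at most $R$ non-filler points to respect the capacities. Then move at most $R+k$ filler points to reach the target sizes. Each moved point affects fewer than $n$ pairs. Hence $\mathrm{OPT}\le(2R+k)n\le7A^3\Theta$.

*A cheap solution gives an independent set.* Let $\mathcal F$ be fair with $\operatorname{dist}(\mathcal D,\mathcal F)<\Theta^2/8$. Let $C_v\in\mathcal F$ have the largest intersection with $D_v$, and put $o_v=|D_v\setminus C_v|$. The number of separated pairs inside $D_v$ is
$$\tfrac12\Bigl(|D_v|^2-\sum_{C\in\mathcal F}|C\cap D_v|^2\Bigr)\ge\tfrac12|D_v|\,o_v\ge\tfrac12\Theta\,o_v.$$
Thus $\sum_vo_v<\Theta/4$. The clusters $C_v$ are distinct, since otherwise at least $(3\Theta/4)^2$ pairs would be wrongly joined. It follows that $\bigl||C_v|-a_v\Theta\bigr|\le\Theta/2$ for all $v$. All other clusters of $\mathcal F$ have fewer than $\Theta/4$ points, so they contain only filler points.

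The clusters $C_v$ must therefore hold all non-filler points. By (5), this forces $|C_v|\ge a_v\Theta-1$ for every $v$. Since $\sum_v|C_v|\le A\Theta-k$, equality holds for at least $k$ vertices. By (4), no edge has both endpoints among them. ∎

## D Notation

| Symbol | Meaning |
|---|---|
| $P$, $P_h$, $H$ | points, points of color $h$, set of colors |
| $W$, $M_{\mathcal C}$ | similarity matrix, matrix of the clustering $\mathcal C$ |
| $\mathcal D$, $\mathcal F$, $\mathcal F^*$ | color-blind or given clustering, output, optimal fair clustering |
| $s_i$, $c^i$ | size and color vector of $D_i$ |
| $\ell_h$, $u_h$ | bounds on the proportion of color $h$ |
| $p_h$, $q_h$, $L$, $U$ | parameters of a fairlet constraint |
| $x'$, $r^i_F$ | rerouted assignment, share of $F$ sent to cluster $i$ |
| $b_i$, $w_i$ | height and price of bin $i$ |
| $Q(b,w)$ | color vectors of height $b$ with average fairlet size at most $w$ |
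| $\gamma$ | factor of the color-blind algorithm |
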